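\documentclass{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\Occ}{\mathrm{Occ}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent\emph{Proof. }}{\hfill$\Box$\medskip}

\title{Optimal Searching in Packed Strings for Every Word Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A word of $w$ bits holds $\Theta(w/\log\sigma)$ characters from an alphabet of size $\sigma$. We show that exact string matching can be sped up by this entire factor on the standard word RAM. For a packed text of length $n$, a packed pattern of any length $m\le n$, and any $w\ge\log n$, we find all $\occ$ occurrences deterministically in time
$$
O\left(1+\frac{n\log\sigma}{w}+\occ\right),
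$$
including all work on the pattern, and with $O(1)$ words of space. Both bounds are optimal. They were previously known only for a machine with two special string instructions. The main step is to match a word-size pattern against a word-size text in constant time without preprocessing. For this we show how one multiplication can move many fields of a word by different distances.
\end{abstract}

\section{Introduction}
In the \emph{packed string matching problem} we must list the occurrences of a pattern $P$ of length $m$ in a text $Q$ of length $n\ge m$, where both strings are stored with $\alpha$ characters per machine word. Reading the text and writing the answer takes $\Omega(n/\alpha+\occ)$ time in the worst case.

Bille~\cite{Bille} gave an algorithm with time $O(n/\log_\sigma n+m+\occ)$ and space $O(n^\varepsilon+m)$. He asked whether word-level parallelism can replace its tables, so that the speed-up grows with the word length. Later work~\cite{Bel,BK,BGG} achieved this for the scan of the text. The preprocessing of the pattern has remained an obstacle: it was sped up only by tables or by new machine instructions. We remove this obstacle and match the lower bound for all parameters.

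\subsection{Setup and Results}
Our model is the unit-cost word RAM with word length $w\ge\log n$ and with addition, subtraction, multiplication, integer division, comparisons, bitwise boolean operations, and shifts. A character occupies $b=\lceil\log\sigma\rceil\le w$ bits, where $\sigma\ge2$, and $\alpha=\floor{w/b}$. The input is read-only, the output is write-only, and neither counts as space.

\begin{theorem}\label{thm:main}
For all $m\le n$, all $\sigma$, and all $w$, the packed string matching problem has a deterministic solution using time $O(1+n/\alpha+\occ)$ and space $O(1)$.
\end{theorem}

Most of the work goes into the following special case.

\begin{theorem}\label{thm:word}
Given a binary pattern and a binary text of $O(w)$ bits each, the bit vector of all occurrences can be computed deterministically in $O(1)$ time and space.
\end{theorem}

As is customary since fusion trees~\cite{FW}, the program contains $O(1)$ constant words that depend on $w$ alone. For any fixed $\delta>0$ we can arrange that they are computable in $O(w^\delta)$ time and $O(1)$ space. Thus, if the constants are not supplied, the time grows by an additive $O(w^\delta)$. This leaves Theorem~\ref{thm:main} unchanged whenever $w\le n^{1-\Omega(1)}$.

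\subsection{Techniques}
We prove Theorem~\ref{thm:word} by increasing the permitted pattern length in a constant number of stages. In each stage the occurrences of a short piece of the pattern give a sparse set of candidate positions. We thin this set with Karp--Rabin fingerprints~\cite{KR}, all evaluated by one multiplication. The difficulty is to find a good fingerprint function deterministically.

Our first method tries many functions side by side in one word. It takes us from length $w/K$ to length about $w/K^{2/3}$, so by itself it needs $\Theta(\log\log w)$ stages. A doubly logarithmic number of rounds is unavoidable in the analogous parallel comparison model~\cite{BG}.

Our second method gets from $w/K$ to $w/\log^3K$ in one stage, and to $w$ when $K$ is very small. It locates the mismatches between the pattern and its shifts by computing sums of squared differences. This requires reversing the fields of a word and computing many separate inner products at once. For both tasks we multiply by a constant that applies \emph{every} needed shift to \emph{every} field. We perturb the shifts and color the parts of each field so that, within one color, the unwanted copies miss the wanted copy. We call such a choice of perturbations and colors a \emph{shift schedule}.

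\subsection{Related Work}
Belazzougui~\cite{Bel} obtained search time $O(n/\alpha+n/m+\occ)$ with an index of $O(m\log m)$ bits. The strongest earlier results are due to Ben-Kiki, Bille, Breslauer, G\k{a}sieniec, Grossi, and Weimann~\cite{BK}, see also~\cite{BGG}. They reach the bounds of Theorem~\ref{thm:main} given two extra instructions, word-size string matching and word-size maximum suffix. On the standard RAM they emulate the first after $O(w)$ time of pattern preprocessing, and the second by tables. The resulting bounds are as follows.
\begin{center}
\begin{tabular}{lll}
 & Time & Space\\\hline
\cite{Bille} & $O(n/\log_\sigma n+m+\occ)$ & $O(n^\varepsilon+m)$\\
\cite{BK,BGG}, without tables & $O(n/\alpha+m+w+\occ)$ & $O(1)$\\
\cite{BK,BGG}, with tables & $O(n/\alpha+m/\log_\sigma n+w+\occ)$ & $n^{\Theta(1)}$\\
Theorem~\ref{thm:main} & $O(1+n/\alpha+\occ)$ & $O(1)$
\end{tabular}
\end{center}
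For $w=\Theta(\log n)$ the third row already has optimal time, and our gain is constant space. For longer words we improve the time as well. Theorem~\ref{thm:word} shows that the string matching instruction costs only $O(1)$ ordinary instructions.

Several of our ingredients are known. Filtering by a broken period is a form of deterministic sampling~\cite{Vishkin,GPR,BGG}, and our treatment of long patterns adapts the constant-space algorithms of~\cite{GS,GPR}. Matching by integer multiplication goes back to~\cite{FP}, and squared differences are used in, e.g.,~\cite{CC}. Shift schedules use Behrend's spheres~\cite{Behrend}. They are inspired by the use of induced matchings for sharing a channel~\cite{BLM,AMS} and by interference alignment~\cite{CJ}. Rotation by three shears is due to Paeth~\cite{Paeth}.

\subsection{Outline}
Sec.~\ref{sec:basic} collects basic operations. Sec.~\ref{sec:finger} develops the fingerprint method. Sec.~\ref{sec:schedule} introduces shift schedules, and Sec.~\ref{sec:word} uses them to prove Theorem~\ref{thm:word}. Sec.~\ref{sec:alg} proves Theorem~\ref{thm:main}, and Sec.~\ref{sec:remarks} lists some questions.

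\section{Bit Strings and Candidate Sets}\label{sec:basic}
Until the end of Sec.~\ref{sec:alg} all strings are binary. We call the text $T$, and $m$ is the number of bits of $P$. Positions start at $0$, and $S[i,j)$ is the substring at positions $i,\dots,j-1$. We identify $S$ with the integer $\sum_iS[i]2^i$ and with the set of positions of its ones.

Let $\Occ(P,T)$ be the set of starting positions of $P$ in $T$, and let $\per(S)$ be the shortest period of $S$. A set is \emph{$d$-sparse} if distinct elements differ by at least $d$. In particular, $\Occ(P,T)$ is $\per(P)$-sparse. Define $\partial_dS$ by $(\partial_dS)[i]=S[i]\oplus S[i+d]$ for $0\le i<|S|-d$. For $0<d\le j\le m$,
\begin{equation}\label{eq:diff}
\Occ(P,T)=\Occ(P[0,j),T)\cap\Occ(\partial_dP,\partial_dT).
\end{equation}

\begin{lemma}\label{lem:per}
Let $\pi=\per(S)$. If $\pi\le h\le|S|-\pi$, then $\Occ(S[0,h),S)$ consists of the multiples of $\pi$ in $[0,|S|-h]$. Every prefix of length at least $2\pi$ has shortest period $\pi$.
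\end{lemma}
\begin{proof}
Any other occurrence gives one at a position $0<i<\pi$. Then $S[0,h+i)$ has periods $i$ and $\pi$ and length at least $i+\pi$. By the theorem of Fine and Wilf~\cite{FineWilf} it has period $\gcd(i,\pi)$, and hence so does $S$, a contradiction. The second claim follows by taking $h=\pi$.
\end{proof}

Before Sec.~\ref{sec:alg} all strings have $O(w)$ bits, and \emph{compute} means compute in constant time and space. Arithmetic on $O(w)$-bit integers takes constant time, so we may assume that $w$ is a large power of two. We can compute the lowest and highest one of an integer~\cite{FW}. For $dj=O(w)$ we can compute
$$
\rep(d,j)=\sum_{i<j}2^{id}=(2^{dj}-1)/(2^d-1),
$$
which provides all periodic masks. If $X$ is $|U|$-sparse, the product $X\cdot U$ has a copy of $U$ at every position of $X$.

\begin{lemma}\label{lem:verify}
(a) If $X$ is $d$-sparse and $|U|=O(d)$, we can compute $X\cap\Occ(U,S)$.
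(b) For any $d$ and $X$, we can compute the set of least elements of $X$ in the blocks $[id,(i+1)d)$.
\end{lemma}
\begin{proof}
(a) Let $\ell=|U|$. Split $X$ into $O(1)$ sets that are $(\ell+1)$-sparse, according to $\floor{x/d}$ modulo a constant. For such a set $X'$ let $H=X'\cdot(2^\ell-1)$. For $x\in X'$, bit $x+\ell$ of $((S\oplus X'\cdot U)\wedge H)+H$ is set exactly when there is a mismatch at $x$.

(b) Treat even and odd blocks separately. Put a guard bit above each block and subtract one from each block. The only bit of a block that changes from one to zero is its lowest one.
\end{proof}

The next proof runs the most significant bit algorithm of~\cite{FW} in many blocks at once, compare~\cite{BK}.

\begin{lemma}\label{lem:runs}
For any $\ell$ we can compute $\Occ(0^\ell1,S)$, $\Occ(10^\ell,S)$, and $\Occ(0^\ell,S)$.
\end{lemma}
\begin{proof}
Bounded $\ell$ is handled by shifts. A one preceded by $\ell$ zeros is the lowest one in its block of length $\ell$. The lowest ones form two $\ell$-sparse sets, so Lemma~\ref{lem:verify} gives $\Occ(0^\ell1,S)$.

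For $10^\ell$, take a power of two $s\ge8$ with $\ell/64<s^2\le\ell/16$ and use blocks of length $s$. Call a nonzero block \emph{terminal} if the next $4s$ blocks are zero. To find the terminal blocks, flag the nonzero blocks by Lemma~\ref{lem:verify}, multiply the flags by $\rep(s,4s)$ to count them in all windows of $4s$ blocks, and test the counts for zero. Every occurrence of $10^\ell$ starts at the highest one of a terminal block. These positions are $4s^2$-sparse, so it suffices to find them and apply Lemma~\ref{lem:verify}.

Clear all other blocks. For a terminal block with content $U$, form
$$
U\cdot\rep(s+1,s)+2^s\rep(s+1,s)-\rep(s+2,s).
$$
For $i<s$, bit $i(s+1)+s$ tells whether $U\ge2^i$. Keep these bits and multiply by $\rep(s,s)$. No carries occur, and answer $i$ appears at position $s^2+i$. Adding one to this $s$-bit field and halving gives the highest one of $U$. The calculation occupies fewer than $4s^2$ bits, so it runs for all terminal blocks together. Its constants are copied to these blocks by multiplication.

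Finally, pad $S$ with a one at each end. A maximal run $[i,j)$ of at least $\ell$ zeros contributes $2^{j-\ell+1}-2^i$ to $\Occ(0^\ell,S)$. Hence $\Occ(0^\ell,S)=2\,\Occ(0^\ell1,S)-2\,\Occ(10^\ell,S)$ as integers.
\end{proof}

Each stage ends with the following lemma. Note that false candidates need to be excluded only just after true occurrences.

\begin{lemma}\label{lem:finish}
Let $m/16\le h\le m/2$ and $1\le d\le h$, where $d=h$ or $d\in\Occ(P[0,h),P)$. Given $h$, $d$, and a set $Y\supseteq\Occ(P,T)$ that avoids $(x,x+d)$ for every $x\in\Occ(P,T)$, we can compute $\Occ(P,T)$.
\end{lemma}
\begin{proof}
Pad $Y$ with zeros. Then $Y'=\Occ(10^{d-1},Y)$ is a $d$-sparse superset of $\Occ(P,T)$. If $d=h$, verify it by Lemma~\ref{lem:verify}. Otherwise $\partial_dP$ begins with $0^h$. If $\partial_dP$ is all zeros, verify $P[0,d)$ on $Y'$ and use \eqref{eq:diff} and Lemma~\ref{lem:runs}. If not, $\partial_dP$ begins with $0^e1$ for some $e\ge h$. Then $\Occ(0^e1,\partial_dT)$ is an $h$-sparse superset of $\Occ(P,T)$, and we verify that set.
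\end{proof}

\section{Matching with Fingerprints}\label{sec:finger}
Call a length $L=L(w)$ \emph{easy} if we can compute $\Occ(P,T)$ whenever $m\le L$ and $|T|=O(w)$. If $L$ is easy then so is any $O(L)$, since we can cut the pattern into pieces and intersect the shifted results. In this section we fix a small constant $\varepsilon>0$ and show that $w^{1-3\varepsilon}$ is easy.

\subsection{Testing All Candidates}
Let $2^\ell\ge4q$. For strings $W,V$ of length $h\ge\ell$, write $W\sim V$ if their highest $\ell$ bits agree and $W\equiv V\pmod{2^\ell q}$. Thus $W=V$ implies $W\sim V$, which implies $W\equiv V\pmod q$.

\begin{lemma}\label{lem:filter}
Given $q$, $\ell$, $V$, $S$, and an $\Omega(\ell)$-sparse set $X\subseteq[0,|S|-h]$, we can compute $\{x\in X: S[x,x+h)\sim V\}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:verify}, discard each $x$ for which $W=S[x,x+h)$ differs from $V$ in the lowest or highest $\ell$ bits. For the remaining positions, $W-V=2^\ell\Delta$ for an integer $\Delta$, and $|W-V|<2^{h-\ell}$. With $a=\floor{2^{h-\ell}/q}$ we therefore have
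\begin{equation}\label{eq:approx}
\left|(W-V)a/2^h-\Delta/q\right|<2^{-\ell}.
\end{equation}
Moreover, $\floor{Sa/2^x}\equiv Wa+\eta\pmod{2^h}$ for some $0\le\eta<2^{h-\ell}$. Let $f_x=(Sa)[x+h-\ell,x+h)$ and $f=(Va)[h-\ell,h)$.

If $q$ divides $\Delta$, then \eqref{eq:approx} gives $f_x-f\in\{-1,0,1,2\}$ modulo $2^\ell$. Conversely, this condition puts $(W-V)a/2^h$ within distance $3\cdot2^{-\ell}$ of an integer. By \eqref{eq:approx}, $\Delta/q$ is then at distance less than $4\cdot2^{-\ell}\le1/q$ from an integer, so $q$ divides $\Delta$. Four applications of Lemma~\ref{lem:verify} to $Sa$ test the condition.
\end{proof}

\subsection{Short Patterns}
\begin{lemma}\label{lem:short}
Every length $O(\log w)$ is easy.
\end{lemma}
\begin{proof}
It suffices to treat $m\le\varepsilon\log w$. There are $O(w^\varepsilon)$ such patterns, so one constant word can list, for each of them, all the numbers chosen below. If $\per(P)<m/2$, then \eqref{eq:diff} and Lemma~\ref{lem:runs} reduce the problem to the prefix of length $2\per(P)$. By Lemma~\ref{lem:per} we may thus assume $\per(P)\ge m/2$. Bounded $m$ is handled by shifts.

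Let $e=\floor{\log m}-2$. Two of the first $2^e+1$ substrings of length $e$ are equal, say at distance $j\le m/4$. Then $\partial_jP$ is nonzero and contains $0^e$, so it contains $0^e1$ or $10^e$. Searching $\partial_jT$ for that string and shifting the result gives an $e$-sparse set $X\supseteq\Occ(P,T)$.

Let $h=\floor{m/2}$ and $V=P[0,h)$. The product of the nonzero numbers $|P[i,i+h)-V|$, $0<i<h$, is less than $2^{h^2}$. Hence one of the first $h^2$ primes, say $q$, divides none of them, and $\log q=O(e)$. Filter $X\cap[0,|T|-h]$ by Lemma~\ref{lem:filter}. The result satisfies the hypothesis of Lemma~\ref{lem:finish}, with $d$ the least positive element of $\Occ(V,P)\cup\{h\}$.
\end{proof}

\subsection{Trying Many Moduli}
Call $P$ \emph{$L$-anchored} if $m\ge64L$ and $P$ begins with a known string $A$, its \emph{anchor}, such that $|A|\le2L$ and $\per(A)>L$.

\begin{lemma}\label{lem:anchor}
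If $L$ is easy, then computing $\Occ(P,T)$ reduces in constant time to at most one instance with an $L$-anchored pattern of length at most $m$.
\end{lemma}
\begin{proof}
Patterns shorter than $64L$ are handled directly. If $P[0,L)$ does not occur in $P$ at a position in $[1,L]$, take $A=P[0,2L)$. If it occurs at such a position $d$, use \eqref{eq:diff} to pass to $\partial_dP$, which begins with $0^L$. This string consists of a run of zeros, which Lemma~\ref{lem:runs} handles, followed either by nothing or by a string that begins with the anchor $0^L1$.
\end{proof}

\begin{lemma}\label{lem:moduli}
Let $L\ge20\log w$ and $k\ge2$ be powers of two with $k^3L\le w$. If $L$ is easy, then so is $kL$.
\end{lemma}
\begin{proof}
Let $P$ be $L$-anchored with $m\le kL$. Put $h=\floor{m/2}$, $V=P[0,h)$, and $D=\Occ(V,P)$. Compute $X=\Occ(A,P)\cap[0,m-h]$. This set contains $D$, is $L$-sparse, and has at most $k$ elements.

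For $1\le t\le2k^2$ let $q_t$ be the least power of the $t$th prime that is at least $2^{L/4}$. That prime is at most $4k^4\le2^{L/4}$, so $q_t\le2^{L/2}$. Let $X_t\supseteq D$ be the result of Lemma~\ref{lem:filter} on $X$ with $S=P$, $q=q_t$, and $\ell=L$. A nonzero difference of two $h$-bit numbers is divisible by fewer than $2k$ of the $q_t$. Therefore $X_t=D$ for some $t$.

We compute all the $X_t$ together in $2k^2$ slots of $2kL$ bits, which is $O(w)$ bits in total. A constant holds $\floor{2^{kL}/q_t}$ in slot $t$. A shift and a mask turn it into the sequence of multipliers $a$ of Lemma~\ref{lem:filter}. Multiplying this sequence by $P$ and by $V$ gives all values $f_x$ and $f$. For each $j\in\{-1,0,1,2\}$, form $(f+j)\bmod2^L$ in every slot and copy it to all candidates by multiplying by $X$. An exclusive or and a zero test by Lemma~\ref{lem:verify} then perform all comparisons.

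Next, put $X\setminus X_t$ in slot $t$ and add up the slots by reducing modulo $2^{2kL}-1$. The $L$-bit field at $x\in X$ now counts the moduli that reject $x$, so the zero fields give $D$. Lemma~\ref{lem:verify} finds a slot with $X_t=D$, and we read $q_t$ from another constant.

Filter $\Occ(A,T)\cap[0,|T|-h]$ with this modulus to obtain $Y$. Let $d$ be the least positive element of $D\cup\{h\}$. If $x\in\Occ(P,T)$ and $x+i\in Y$ for some $0<i<d$, then $i\in X_t=D$, which is impossible. So Lemma~\ref{lem:finish} applies.
\end{proof}

Start from Lemma~\ref{lem:short} and apply Lemma~\ref{lem:moduli} as long as possible, with $k$ the largest power of two not exceeding $w^\varepsilon$. This takes $O(1/\varepsilon)$ stages and proves the following.

\begin{lemma}\label{lem:poly}
The length $w^{1-3\varepsilon}$ is easy.
\end{lemma}

\section{Shift Schedules}\label{sec:schedule}
A \emph{$(\kappa,M,C)$-schedule} assigns to each \emph{label} $l\in[0,\kappa)$ an integer offset $o_l\in[0,M)$ and a coloring $\chi_l:\mathbb Z\to\{0,\dots,C-1\}$ such that
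\begin{equation}\label{eq:sched}
\chi_l(i)\ne\chi_l(i')\qquad\text{whenever } i-i'=\pm(o_l-o_{l'})\text{ for some }l'\ne l.
\end{equation}
In particular the offsets are distinct. We may increase $M$ and $C$ freely, and we always take $M$ to be a power of four.

\subsection{Two Constructions}
\begin{lemma}\label{lem:sched}
For every $\kappa\ge2$ there are (a) a $(\kappa,4^\kappa,4)$-schedule and (b) a $(\kappa,\kappa^{O(1)},O(\log^3\kappa))$-schedule.
\end{lemma}
\begin{proof}
It suffices to find offsets and rationals $\theta_l$ such that $\theta_l(o_l-o_{l'})$ has distance at least $1/C$ from $\mathbb Z$ for all $l'\ne l$. We then set $\chi_l(i)=\floor{C\theta_li}\bmod C$.

(a) Take $o_l=2^l$ and $\theta_l=2^{-l-1}$. Then $\theta_lo_l=1/2$, while $\theta_lo_{l'}$ is an integer for $l'>l$ and lies in $(0,1/4]$ for $l'<l$.

(b) Let $d\ge4$ be least with $d^{d-3}\ge\kappa$. The vectors in $\{0,\dots,d-1\}^d$ have squared norms less than $d^3$, so $\kappa$ of them have the same norm. Use these as labels. With $B=2d^4$, define
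$$
o_l=\sum_{j<d}l_jB^j,\qquad\theta_l=\frac1{2d^3}\sum_{j<d}l_jB^{-j}.
$$
Expand $\theta_l(o_l-o_{l'})$ in powers of $B$. The terms with positive exponent are integers. Those with negative exponent total at most $d^4/(2d^3B)=1/(4d^3)$ in absolute value. The remaining terms add up to
$$
\frac{\langle l,l-l'\rangle}{2d^3}=\frac{\|l-l'\|^2}{4d^3}\in\left[\frac1{2d^3},\frac14\right],
$$
where the lower bound holds because the inner product is a positive integer. Thus $C=4d^3$ works. Finally, $d=O(\log\kappa)$ and $o_l<B^d=\kappa^{O(1)}$.
\end{proof}

For example, in (a) the label $l=2$ has offset $4$, and one of its color classes is $\{0,1\}$ modulo $8$. Adding $4$ moves this class to $\{4,5\}$. Adding any of the other offsets $1,2,8,16,\dots$ keeps it inside $\{0,1,2,3\}$. So we can apply all offsets at once and recover the shift by $4$ with a mask.

\subsection{Reversing Fields}
Consider an array of $N=r^2\ge4$ fields of $f$ bits, where field $a$ starts at bit $as$ and $s\ge f$. Take a $(\kappa,M,C)$-schedule with $\kappa\ge N$, and suppose that $f=8M\beta$ for an integer $\beta\ge\log\kappa$. We show how to reverse the order of the fields. We use \emph{auxiliary words}, meaning masks and multipliers that do not depend on the contents of the fields. For now we assume that they are given.

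View index $i+rj$ as the pair $(i,j)\in\mathbb Z_r^2$, and view a fixed $j$ as a row. The three maps
$$
(i,j)\mapsto(i-j-1,j),\qquad(i,j)\mapsto(i,i+j+1),\qquad(i,j)\mapsto(i-j-1,j)
$$
compose to $(i,j)\mapsto(-j-1,i)$. Doing this twice gives $(i,j)\mapsto(-i-1,-j-1)$, which is the reversal. Hence it suffices to rotate every row, or every column, by its own amount.

In such a rotation field $a$ moves to an index $a+\delta(a)$. The displacement $\delta(a)$ belongs to $\mathcal D=\{-r+1,\dots,r-1\}$ for rows, and to $\mathcal D=r\cdot\{-r+1,\dots,r-1\}$ for columns. Since $|\mathcal D|\le N$, we can use the displacements as labels. Split the fields into four classes, by the parity of their row and by whether they wrap around, and move each class separately. For $a,a'$ in one class and $\delta'\in\mathcal D$,
\begin{equation}\label{eq:line}
a'+\delta'=a+\delta(a)\quad\Longrightarrow\quad\delta(a')=\delta(a).
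\end{equation}
Indeed, for a column rotation $a$ and $a'$ must lie in the same column. For a row rotation they lie in equal or adjacent rows, and parity excludes the latter.

Cut each field into $8M$ pieces of $\beta$ bits. Make eight passes, each taking the even or the odd pieces from one quarter of every field. After a shift, the data of a pass is $\sum_a\sum_{i<M}b_{a,i}y^az^i$, where $y=2^s$, $z=2^{2\beta}$, and $0\le b_{a,i}<2^\beta$. We move it as follows.
\begin{enumerate}
\item Make $C$ well separated copies by one multiplication. In copy $\gamma$, keep the pieces with $\chi_{\delta(a)}(i)=\gamma$.
\item Multiply by $\sum_{\delta'\in\mathcal D}y^{\delta'}z^{o_{\delta'}}$. In each copy, keep only the coefficients of $y^{a+\delta(a)}z^{i+o_{\delta(a)}}$ for the pieces $(a,i)$ of that copy.
\item Multiply by $\sum_{\delta'\in\mathcal D}z^{M-o_{\delta'}}$, and likewise keep the coefficients of $y^{a+\delta(a)}z^{i+M}$.
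\item Add up the copies by one multiplication, and shift the pieces back to their original offsets within the fields.
\end{enumerate}
Here and below, negative exponents are removed by a fixed shift. All coefficients are less than $\kappa2^\beta\le z$, all exponents of $z$ are less than $3M$, and $z^{4M}\le y$. So the integer operations agree with the polynomial ones.

Suppose that piece $(a',i')$ contributes through $\delta'$ to the coefficient kept for $(a,i)$ in step 2. By \eqref{eq:line} the two pieces have the same label $l=\delta(a)$. They are in the same copy, so $\chi_l(i)=\chi_l(i')$. Since $i'+o_{\delta'}=i+o_l$, condition \eqref{eq:sched} forces $\delta'=l$, and then $(a',i')=(a,i)$. The kept coefficient is therefore exactly $b_{a,i}$. In step 3 a contribution must come from the same field and satisfy $i'+o_l-o_{\delta'}=i$, so the same argument applies. We have shown the following.

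\begin{lemma}\label{lem:reverse}
Given $O(1)$ auxiliary words, the array can be reversed by $O(1)$ operations on $C$ copies of a region of $3Ns$ bits. Several such arrays at distance at least $3Ns$ can be reversed by the same operations, using $C$ copies of the region containing them all.
\end{lemma}

\section{Matching in a Word}\label{sec:word}
This section proves the following lemma and derives Theorem~\ref{thm:word} from it.

\begin{lemma}\label{lem:boost}
Let $K$ be a power of two such that $w/K$ is easy. Suppose that there are a $(K^{11},M_1,C)$-schedule and a $(16M_1K^{11},M_2,C)$-schedule with $128K^{11}M_1M_2\le w^{1/4}$. Then $w/C$ is easy.
\end{lemma}

We may assume that $K$ exceeds any given constant. We use the lengths
$$
L=\frac wK,\qquad u=\frac w{K^{11}},\qquad c=\frac u{64M_1},\qquad v=\frac c{2M_2}\ge w^{3/4}.
$$
All are powers of two that depend only on $w$.

\subsection{Locating Mismatches}
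Consider a string cut into $2k$ \emph{rows} of $p$ bits, where $k$ is a power of four, $p\ge L$, and $2kp\le w/C$. Divide the $p$ columns into \emph{groups} of $u$ consecutive columns, the last possibly shorter. A shift $s\in[0,k)$ \emph{fails in group $g$} if rows $j$ and $j+s$ differ in that group for some $j<k$.

\begin{lemma}\label{lem:witness}
We can compute the least shift $s^*\in[1,k)$ that fails in no group, with $s^*=k$ if there is none. We can also compute a union $\Gamma\subseteq[0,p)$ of $O(k)$ groups such that every shift that fails in some group fails in a group of $\Gamma$.
\end{lemma}
\begin{proof}
We express failure by inner products and then compute all of these together.

\emph{Making room.} Let $G$ be the power of four with $p/16<Gu\le p/4$. A group consists of $64M_1$ cells of $c$ bits, where missing columns count as zeros. We make $O(1)$ passes. A pass selects a range of $G$ groups and, in each of them, every fourth cell of one fixed sixteenth of the group. Every cell is selected in some pass. After a mask and a shift, the data of a pass is
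$$
\sum_{j<2k}\ \sum_{g<G}\ \sum_{i<M_1}a_{j,g,i}\,y^j\xi^gz^i,\qquad y=2^p,\quad\xi=2^u,\quad z=2^{4c},
$$
where $0\le a_{j,g,i}<2^c$. Write $a_{j,g}$ for the vector $(a_{j,g,i})_i$. The pass sees a failure of $s$ in its group $g$ exactly when
\begin{equation}\label{eq:energy}
E_{s,g}=\sum_{j<k}\|a_{j+s,g}\|^2+\sum_{j<k}\|a_{j,g}\|^2-2\sum_{j<k}\langle a_{j+s,g},a_{j,g}\rangle
\end{equation}
is nonzero.

\emph{Reversal.} Pad to $4k$ rows and apply Lemma~\ref{lem:reverse} twice, with the second schedule. First reverse the $4k$ rows, as fields of $Gu$ bits at stride $p$. Then reverse, in every row, the $16M_1G$ fields of $4c$ bits. Both field counts are squares and at most $16M_1K^{11}$, both field widths are multiples of $8M_2v$, and $3Gu\le p$. We place copies $16kp$ bits apart, so all numbers have $O(Ckp)=O(w)$ bits. Up to a fixed shift, the result is $\sum a_{j,g,i}\,y^{-j}\xi^{-g}z^{-i}$.

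\emph{Inner products.} From now on $o_l$ and $\chi_l$ refer to the first schedule. Give each pair $(j,g)$ a label $\lambda(j,g)$, choose $k'\in\{k,2k\}$, and put $\tau=2^{16kp}$. Abbreviating $\lambda=\lambda(j,g)$, form
$$
\Phi=\sum_{j<2k,\,g,\,i}a_{j,g,i}\,\tau^{\chi_\lambda(i)}y^j\xi^gz^{i+o_\lambda},\qquad
\Psi=\sum_{j<k',\,g,\,i}a_{j,g,i}\,\tau^{-\chi_\lambda(i)}y^{-j}\xi^{-g}z^{-i}.
$$
We get $\Psi$ by copying and masking the reversed data. We get $\Phi$ by copying and masking the original data, multiplying by $\sum_lz^{o_l}$, and masking again. This is correct by \eqref{eq:sched}, as in steps 1 and 2 above.

In $\Phi\Psi$ the exponents of $z$, $\xi$, and $y$ lie in $(-M_1,2M_1)$, $(-G,G)$, and $(-2k,2k)$, respectively. The coefficients are at most $2kGM_12^{2c}<z/2$. Thus they occupy disjoint fields of the integer product.

Let $s\ge0$ satisfy $s+k'\le2k$ and $\lambda(j+s,g)=\lambda(j,g)$ for all $g$ and all $j<k'$. A contribution to the coefficient of $\tau^0y^s\xi^0z^{o_l}$ pairs a term $(j+s,g,i)$ of $\Phi$ with a term $(j,g,i')$ of $\Psi$ such that $\chi_\lambda(i)=\chi_\lambda(i')$ and $i+o_\lambda-i'=o_l$. By \eqref{eq:sched} this happens exactly when $\lambda=l$ and $i=i'$. The coefficient is therefore
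$$
\sum_{j<k',\ g:\ \lambda(j,g)=l}\langle a_{j+s,g},a_{j,g}\rangle.
$$
We use this twice. First take $\lambda(j,g)=jG+g$, $k'=2k$, and $s=0$. There are enough labels since $2kG\le w/u=K^{11}$. Then take $\lambda(j,g)=g$, $k'=k$, and all $s<k$. After masking we have the two numbers
$$
\sum_{j,g}\|a_{j,g}\|^2z^{o_{jG+g}}\qquad\text{and}\qquad
\sum_{s,g}\Big(\sum_{j<k}\langle a_{j+s,g},a_{j,g}\rangle\Big)y^sz^{o_g}.
$$
Multiply the first by $\sum_{s,g}y^s\xi^g$ and the second by $\sum_g\xi^g$. Now all numbers needed for $E_{s,g}$ lie in the $u$-bit field at $sp+gu$. For each of the three sums in \eqref{eq:energy}, select its terms with a mask, multiply by $\sum_{i<M_1}z^i$, and keep the coefficient of $z^{M_1-1}$ in every field. Combining the results gives $\sum_{s,g}E_{s,g}y^s\xi^g$.

\emph{Choosing groups.} By Lemma~\ref{lem:verify}, flag the nonzero $E_{s,g}$ and keep the first flag in each row. Add the rows by reducing modulo $2^p-1$, flag the nonzero $u$-bit fields, and multiply by $2^u-1$. This marks at most $k$ groups. Shift them to their original columns and truncate to $p$ bits. Let $\Gamma$ be the union over all passes. The rows with no flag in any pass are found by Lemma~\ref{lem:verify}, and they give $s^*$.

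\emph{Auxiliary words.} It remains to produce the masks and multipliers, which depend on the input through $p$. Those used for making room and for choosing groups are built directly from $\rep$. Every other one has the form
$$
\sum_{(j,i)\in\mathcal I}2^{jp+iv},
$$
possibly multiplied by $2^v-1$. This holds because the distances between rows and between copies are multiples of $p$, while all widths and offsets inside a row are multiples of $v$. Here $j<J$ for some $J=O(Ck)$, and $i<\floor{p/v}$. The set $\mathcal I$ depends only on $w$, $k$, and $G$.

Store $\mathcal I$ row by row as a $\rho\times\rho$ bit matrix, where $\rho=O(w/v)=O(w^{1/4})$. There are $O(\log^2w)$ pairs $(k,G)$, so all matrices fit in one constant word. To expand a matrix, multiply it by $\rep(p-\rho,J)$ and mask with $(2^\rho-1)\rep(p,J)$. This puts row $j$ at position $jp$. Then multiply by $\rep(v-1,\floor{p/v})$ and mask with $\rep(v,\floor{p/v})\rep(p,J)$. This puts entry $(j,i)$ at $jp+iv$. The copies do not overlap in either product, since $p-\rho\ge\rho^2$ and $v-1\ge\rho$.
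\end{proof}

\subsection{Searching the Text}
Once we know where the mismatches are, one fixed modulus suffices. Let
$$
q=\prod_{e=1}^{K^5}(2^{eu}-1)<2^L.
$$

\begin{lemma}\label{lem:thin}
Two distinct integers in $[0,2^w)$ that differ in only $O(K^2)$ digits in base $2^u$ are distinct modulo $q$.
\end{lemma}
\begin{proof}
Write their difference as $\sum_{i\in I}\delta_i2^{ui}$, with $0<|\delta_i|<2^u$, $I\subseteq[0,K^{11})$, and $|I|=O(K^2)$. Only $O(K^4\log K)$ primes divide a difference of distinct elements of $I$, whereas $(|I|,K^5]$ contains $\Omega(K^5/\log K)$ primes. So the elements of $I$ are distinct modulo some $e$ in this interval. Modulo $2^{eu}-1$ the difference equals $\sum_{i\in I}\delta_i2^{u(i\bmod e)}$. This number is nonzero, and its absolute value is less than $2^{eu}-1$ because $|I|<e$.
\end{proof}

We now prove Lemma~\ref{lem:boost}. By Lemma~\ref{lem:anchor} we may assume that $P$ is $L$-anchored, with $m\le w/C$. Compute the bit strings $P^*=\Occ(A,P)$ and $T^*=\Occ(A,T)$, of lengths $m-|A|+1$ and $|T|-|A|+1$. Both are $L$-sparse, $P^*$ begins with a one, and $\Occ(P,T)\subseteq\Occ(P^*,T^*)$. A substring of either string of length at most $w$ has at most $K$ ones. By Lemmas~\ref{lem:filter} and~\ref{lem:thin}, with $\ell=L+2$, we can therefore find the exact occurrences in $P^*$ and $T^*$ of any prefix of $P^*$ of length at least $\ell$.

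Let $B=P^*[0,\floor{m/4})$. If $\per(P^*)\le m/8$, then by Lemma~\ref{lem:per} it is the least positive element of $\Occ(B,P^*)$. So we compute this element $p$ and check that it exists, is at most $m/8$, and is a period of $P^*$. If the check fails, then $\Occ(P^*,T^*)$ is $m/8$-sparse, and we finish by Lemma~\ref{lem:verify}.

Otherwise $p=\per(P^*)=\per(B)\ge L$. The set $X=\Occ(B,T^*)$ is $p$-sparse, and Lemma~\ref{lem:per} gives
\begin{equation}\label{eq:ap}
X\cap[x,x+m/2]=\{x,x+p,x+2p,\dots\}\cap[x,x+m/2]\qquad\text{for all }x\in\Occ(P,T).
\end{equation}
Choose the power of four $k$ with $m/16<kp\le m/4$, and put $h=kp$. Apply Lemma~\ref{lem:witness} to $P[0,2h)$ to get $s^*$ and $\Gamma$. Mask the text and the first $h$ bits of the pattern:
$$
T'=T\wedge(X\cdot\Gamma),\qquad V'=P[0,h)\wedge(\rep(p,k)\cdot\Gamma).
$$
By Lemma~\ref{lem:filter}, compute $Y=\{x\in X\cap[0,|T|-h]:T'[x,x+h)\sim V'\}$ with the modulus $q$. Put $d=s^*p$. Then $d=h$ or $d\in\Occ(P[0,h),P)$.

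Let $x\in\Occ(P,T)$. By \eqref{eq:ap}, $T'[x,x+2h)$ is $P[0,2h)$ with every row masked by $\Gamma$. Hence $x\in Y$. Any element of $X$ in $(x,x+d)$ has the form $x+sp$ with $0<s<s^*$. The shift $s$ fails in a group of $\Gamma$, so $T'[x+sp,x+sp+h)\ne V'$. Both strings vanish outside $O(k^2)=O(K^2)$ intervals of length at most $u$. By Lemma~\ref{lem:thin}, $x+sp\notin Y$. Thus Lemma~\ref{lem:finish} applies, and Lemma~\ref{lem:boost} is proved.

\subsection{Choosing the Parameters}
By Lemma~\ref{lem:poly}, $w/K$ is easy for a power of two $K=\Theta(w^{3\varepsilon})$. The schedules of Lemma~\ref{lem:sched}(b) have $M_1,M_2=K^{O(1)}$ and $C=O(\log^3K)$. For small enough $\varepsilon$, Lemma~\ref{lem:boost} thus lets us replace $K$ by a power of two of size $O(\log^3K)$. After three such stages,
$$
K=O\big((\log\log\log w)^3\big).
$$
Now use the schedules of Lemma~\ref{lem:sched}(a). They have $M_1=4^{K^{11}}=(\log w)^{o(1)}$, $M_2=4^{16M_1K^{11}}=w^{o(1)}$, and $C=4$. A fourth application of Lemma~\ref{lem:boost} shows that $w/4$ is easy. Hence every length $O(w)$ is easy, which is Theorem~\ref{thm:word}.

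We finally account for the constants. The length parameters and the constants of~\cite{FW} take $\log^{O(1)}w$ time to compute. The word in Lemma~\ref{lem:short} has $O(w^\varepsilon)$ entries, each found by brute force in $\log^{O(1)}w$ time. Lemma~\ref{lem:moduli} needs $O(w^{2\varepsilon})$ prime powers and their reciprocals, which we find by trial division, repeated squaring, and division. The modulus $q$ takes $K^5$ multiplications. The matrices $\mathcal I$ follow from the explicit schedules by enumeration with $O(1)$ counters, in time $(KM_1M_2)^{O(1)}$. In total this is $w^{O(\varepsilon)}$ time and $O(1)$ words, and the time is $O(w^\delta)$ for small enough $\varepsilon$.

\section{The Algorithm}\label{sec:alg}
We now allow binary strings $P$ and $T$ of any lengths $m\le|T|$. Any $O(w)$ consecutive bits of $T$ or $\partial_dT$ can be fetched in constant time. This gives two left-to-right scans, each using $O(1+|T|/w)$ time and constant space. The first produces the occurrences of a pattern of $O(w)$ bits, by applying Theorem~\ref{thm:word} to overlapping windows. The second lists the maximal runs of at least $2w$ zeros in $\partial_dT$. Each such run contains a whole zero word, and its ends are found from the highest and lowest ones of the neighboring nonzero words.

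Call a prefix $P[0,j)$ \emph{periodic} if $j\ge4w$ and its shortest period is at most $j/4$. Let $\Pi(\ell)$ be the set of shortest periods of the periodic prefixes of length at most $\ell$. The \emph{profile} of $P[0,\ell)$ consists of the two largest elements of $\Pi(\ell)$, or of all its elements if there are fewer.

\paragraph{Algorithm L} (\emph{Long Pattern Search}). Given $P$, its profile, and $T$, produce the bit vector $\Occ(P,T)$ from left to right. All sets below are generated on demand by the two scans.
\begin{description}
\item[L1.] [Short pattern] If $m\le4w$, use the first scan and stop.
\item[L2.] [No periodic prefix] If $\Pi(m)$ is empty, set $e\leftarrow4w$ and $X\leftarrow\Occ(P[0,e),T)$, and go to L5.
\item[L3.] [Broken period] Set $d\leftarrow\max\Pi(m)$. Find the length $e$ of the longest prefix of $P$ with period $d$. If $e<m$, set $X\leftarrow\Occ(0^{e-d}1,\partial_dT)$ and go to L5.
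\item[L4.] [Periodic pattern] Output $\Occ(P[0,2d),T)\cap\Occ(0^{m-d},\partial_dT)$, obtaining the first set recursively, and stop.
\item[L5.] [Verify] Process the positions $x\in X$ with $x\le|T|-m$ in increasing order. Find, word by word, the length $j$ of the longest prefix of $P$ occurring at $x$. If $j=m$, output $x$. If $j>e$, skip the elements of $X$ in $(x,x+j/4]$.
\end{description}

In L3 and L4 we have $e\ge\max(4w,4d)$. So the zero runs have length at least $3e/4\ge3w$, and the second scan finds them. Step L4 is correct by \eqref{eq:diff}. In that step every prefix of length at least $2d$ has shortest period $d$, by Lemma~\ref{lem:per}. Hence $P[0,2d)$ is not periodic and $\Pi(2d)=\Pi(m)\setminus\{d\}$. The recursive call therefore does not reach L4. It needs only the largest element of $\Pi(2d)$, which the profile supplies.

When we enter L5, the set $X$ contains $\Occ(P,T)$ and is $e/4$-sparse. No prefix longer than $e$ is periodic, since the shortest period of a prefix does not decrease with its length. If $j>e$, an occurrence in $(x,x+j/4]$ would make $P[0,j)$ periodic, so no occurrence is skipped. Processing $x$ costs $O(\max(j,e)/w)$ time, and the next position processed is at least $\max(j,e)/4$ further to the right. Consequently Algorithm L uses $O(1+|T|/w)$ time and constant space.

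We compute the profile by doubling. The profiles for lengths up to $2w$ are empty. Starting with $\ell=w$, suppose that we know the profiles for $\ell$ and $2\ell<m$, and put $\ell'=\min(4\ell,m)$. If a prefix with length in $(2\ell,\ell']$ is periodic, its shortest period is at most $\ell$. By Lemma~\ref{lem:per} that period is the least positive element $d$ of $\Occ(P[0,\ell),P[0,2\ell))$. We find $d$, if it exists, by Algorithm L. We then find the length $e\le\ell'$ of the longest prefix of $P[0,\ell')$ with period $d$. If $e>2\ell$ and $e\ge\max(4w,4d)$, then $\Pi(\ell')=\Pi(2\ell)\cup\{d\}$. In all other cases $\Pi(\ell')=\Pi(2\ell)$. This step takes $O(\ell/w)$ time, and only the last two profiles are kept. Summing over $\ell$ gives $O(m/w)$ time, so we have the following result.

\begin{theorem}\label{thm:bits}
For packed binary strings $P$ and $T$ with $|P|\le|T|$, the bit vector $\Occ(P,T)$ can be produced word by word in $O(1+|T|/w)$ time and $O(1)$ space.
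\end{theorem}

For a general alphabet, apply Theorem~\ref{thm:bits} to the binary encodings of the pattern and of $Q$. The latter has $nb$ bits. The occurrences we want are those at bit positions divisible by $b$. We select them in each output word with a shifted copy of $\rep(b,\lceil w/b\rceil)$, and report each in constant time by extracting the lowest one. The total time is $O(1+nb/w+\occ)=O(1+n/\alpha+\occ)$ and the space is $O(1)$. This proves Theorem~\ref{thm:main}.

\section{Remarks and Open Problems}\label{sec:remarks}
Theorem~\ref{thm:main} determines the asymptotic time and space complexity of packed string matching on the standard word RAM. Its hidden constant is large, and we make no claim of practicality. Two questions are not addressed by our methods.
\begin{itemize}
\item We depend heavily on multiplication and division. What is the best time per word in constant space with only addition, boolean operations, and shifts?
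\item Our filters use the overlaps of a single pattern with itself. Can the full speed-up be obtained for a dictionary of patterns? This question was raised in~\cite{Bille}, and~\cite{Bel} obtains optimal search time when all patterns are sufficiently long.
\end{itemize}

\end{document}
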